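# The scaling limits of Aldous's maximum-entropy martingale

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aldous asked for the scaling limit of the martingale of maximal Shannon entropy that moves on a grid of mesh $1/N$ in $[0,1]$ and ends in $\{0,1\}$ after $T$ steps. We solve this problem. As $N,T\to\infty$, the martingale converges in law if and only if $N^2/T$ has a limit $\lambda\in[0,\infty]$. For $\lambda=\infty$ the limit is the diffusion proposed by Backhoff-Veraguas and Beiglböck. For $\lambda=0$ it is a time-changed Wright–Fisher diffusion. For $0<\lambda<\infty$ we obtain a new family of diffusions, governed by a theta-function Bellman equation. We also determine the asymptotics of the entropy, and we treat the two extreme regimes for any number of players.

## 1. Problem and results

### 1.1 The model

There are $d+1$ players. For $y\in\mathbb R^d$ put $y_0=1-y_1-\dots-y_d$. Let
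$$\Delta=\{y: y_0,\dots,y_d>0\},\qquad \Delta_N=\bar\Delta\cap N^{-1}\mathbb Z^d .$$
A *game* of length $m$ from $y$ is a $\Delta_N$-valued martingale $(X_0,\dots,X_m)$, in its own filtration, such that $X_0=y$ and $X_m$ is a vertex of $\Delta$.

Let $V_m(y)$ be the largest Shannon entropy $H(X)$ of such a game. The maximizing law is unique, by strict concavity of entropy. We have $V_m\ge0$ and $V_1\le\log(d+1)$. The chain rule gives
$$V_{m+1}(y)=\max_q\big\{H(q)+q(V_m(y+\cdot))\big\},\tag{1}$$
where $q$ ranges over mean-zero laws on $\Delta_N-y$, and $q(f)=\sum_z q(z)f(z)$. Up to an affine change of state space, Aldous's model [1] is the case $d=1$, $y=1/2$, with $N$ even.

### 1.2 Previous work

Aldous presumed that the rescaled chain converges to a diffusion. Heuristically he obtained the variance rate $-1/e_{yy}$, where $2e_t=\log(-e_{yy})$ with zero terminal and boundary values. Later work studied continuous-time problems and produced competing candidates.

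- Backhoff-Veraguas and Beiglböck [2] minimized specific relative entropy and found $dX=\sin(\pi X)\,dW/(\pi\sqrt{1-t})$. This game lasts until time $1$.
- Guo, Howison, Possamaï and Reisinger [3] solved Aldous's equation with his zero boundary values. Their diffusion is different and can end early.
- Backhoff, Wang and Zhang [4] extended [2] to $d+1$ players.
- Backhoff and Zhang [5] showed that, for $d=1$, the time-changed Wright–Fisher diffusion minimizes the *reciprocal* specific relative entropy, a functional that arises from trinomial trees. They asked whether some multidimensional version of it selects the multi-type Wright–Fisher diffusion.

None of these papers proves convergence of Aldous's chain, and to my knowledge this was open in every regime. Related limit theorems concern Gaussian steps [6, 7, 9] or trinomial steps [8]. They do not cover a lattice with unrestricted jumps and a hard terminal constraint.

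### 1.3 Results

Put
$$Q(y)=\sum_{0\le i<j\le d}y_iy_j,\qquad S(y)=\sum_{i=0}^d y_i^2\log y_i,\qquad \Theta(p)=\log\sum_{k\in\mathbb Z}e^{-pk^2/2}.$$
For $d=1$ we have $Q(y)=y(1-y)$. The symbol $\asymp$ denotes two-sided bounds with absolute constants.

**Theorem 1.** There is a unique $w\in C([0,\infty)\times[0,1])$ which is smooth with $w_{yy}<0$ in the interior and solves
$$w_s=\Theta(-w_{yy}),\qquad w(0,y)=w(s,0)=w(s,1)=0 .$$
It is nonnegative, and
$$a(s,y):=-2s\,\Theta'(-w_{yy}(s,y))\asymp\sqrt{\frac{s}{1+s}}\,Q(y)+\frac{Q(y)^2}{1+s}.\tag{2}$$

We use the following known result [4, Theorems 1.1 and 1.2]. There is a unique smooth convex $g$ on $\Delta$ with $g=\log\det(\frac12\nabla^2g)$ and $g\to+\infty$ at $\partial\Delta$. The martingale diffusion with covariance rate $2(\nabla^2g)^{-1}/(1-t)$ is at a vertex at time $1$. For $d=1$ one has $g=\log(\pi^2/\sin^2\pi y)$, and this is the diffusion of [2].

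With $\tau=1-t>0$, define $u_\lambda$ and $A_\lambda$ as follows.

| regime | $u_\lambda(\tau,y)$ | $\tau A_\lambda(t,y)$ |
|---|---|---|
| $\lambda=0$ | $S(y)+(3+\log2\tau)Q(y)$ | $(y_i\delta_{ij}-y_iy_j)_{1\le i,j\le d}$ |
| $0<\lambda<\infty$, $d=1$ | $\lambda w(\tau/\lambda,y)$ | $a(\tau/\lambda,y)$ |
| $\lambda=\infty$ | $\frac\tau2\,(d-d\log\tau-g(y))$ | $2(\nabla^2g(y))^{-1}$ |

Fix $x\in\Delta$, and let $X^\lambda$ solve
$$dX_t=A_\lambda(t,X_t)^{1/2}\,dW_t,\qquad X_0=x .$$
For $\lambda>0$ the coefficient is smooth and positive definite in $\Delta$, and we stop the process if it reaches $\partial\Delta$. For $\lambda=0$ it is the neutral Wright–Fisher diffusion on $\bar\Delta$, run with the clock $-\log(1-t)$. Its martingale problem is well posed [10, Theorem 8.2.8]. Each $X^\lambda$ is a bounded martingale, so it extends continuously to $t=1$.

**Theorem 2.** Let $N,T\to\infty$ with $N^2/T\to\lambda\in[0,\infty]$, and let $x^N\in\Delta_N$ tend to $x$. Assume that $d=1$, or that $d$ is arbitrary and $\lambda\in\{0,\infty\}$.

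(a) The maximal entropy satisfies
$$V_T(x^N)=\begin{cases}N^2Q(x^N)\log(T/N^2)+N^2u_0(1,x)+o(N^2),&\lambda=0,\\ T\,u_\lambda(1,x)+o(T),&0<\lambda<\infty,\\ \frac d2(T-1)\log(2\pi N^2/T)+T\,u_\infty(1,x)+o(T),&\lambda=\infty.\end{cases}$$

(b) Take any games of length $T$ from $x^N$ with entropy $V_T(x^N)-o(\min(T,N^2))$, for example the maximizers. The linear interpolations of $n/T\mapsto X_n$ converge in law to $X^\lambda$ in $C([0,1];\mathbb R^d)$.

**Corollary 3.** Let $d=1$.

1. The laws of $X^\lambda$, $\lambda\in[0,\infty]$, are distinct. Hence, as $N,T\to\infty$, Aldous's chain converges if and only if $N^2/T$ converges in $[0,\infty]$.
2. Almost surely, $X^\lambda$ first reaches $\{0,1\}$ strictly before time $1$ if $\lambda<\infty$, and exactly at time $1$ if $\lambda=\infty$.
3. The diffusion of [3] is not a subsequential limit.

Thus Aldous's equation is correct when $\lambda=\infty$, but with boundary value $-\infty$. His zero boundary values are correct when $0<\lambda<\infty$, but with a different equation.

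The regime $\lambda=0$ also leads to an answer to the question in [5]. Consider continuous martingales on $[0,1]$ that start at $x$, end at a vertex, and have absolutely continuous covariations. Put $c_{ij}=-d\langle X^i,X^j\rangle/dt$. Let $\Psi(c,c')=c\log(c/c')-c+c'$, with $\Psi=+\infty$ for $c<0$.

**Proposition 4.** The functional
$$\mathfrak h(X)=\frac12\,\mathbb E\int_0^1\sum_{0\le i<j\le d}\Psi(c_{ij},1)\,dt,$$
which for $d=1$ is the reciprocal specific relative entropy, has the law of $X^0$ as its unique minimizer for every $d$.

Aldous's own case $d=1$ is covered completely. The case $d\ge2$ with $0<\lambda<\infty$ is not treated here.

### 1.4 Method

The recursion (1) is dual to one-period exponential hedging. We use the key idea of Dolinsky and Zhang [7]: hedge with the gradient of a smooth, uniformly concave solution of the limiting Bellman equation, and bound exponential moments one step at a time.

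Our solutions are singular at the boundary, so we dilate them. The one-step lattice sum has three different asymptotic forms, which produce the three regimes. Finally, we add a small adapted quadratic and cubic term to the hedge. This upgrades convergence of values to convergence of all near-optimal laws.

## 2. The limiting diffusions

### Proof of Theorem 1

The function $\Theta$ is a smooth bijection of $(0,\infty)$ with $\Theta'<0$. Put $G=\Theta^{-1}$ and $\mu(v)=-\Theta'(G(v))=-1/G'(v)$.

As $p\to\infty$, we have $e^\Theta-1\sim2e^{-p/2}$ and $-\Theta'\sim e^{-p/2}$. As $p\to0$, Jacobi's identity $\Theta(p)=\frac12\log(2\pi/p)+\Theta(4\pi^2/p)$ gives $e^{2\Theta}\sim2\pi/p$ and $-\Theta'\sim1/(2p)$. Hence
$$\mu(v)\asymp e^v(e^v-1).\tag{3}$$
We first construct $v=w_s$, which should solve $v_s=\mu(v)v_{yy}$.

*Barriers.* Let $\rho(s)=(s+s^2)^{-1/2}$. Then $-\rho'=(s+\frac12)\rho^3\asymp\rho^2+\rho^3$. For $\alpha>0$ put $\beta=\alpha\rho$ and $b=\log(1+\beta Q)$. Direct differentiation gives
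$$b_s=\frac{Q\,\beta'}{1+\beta Q},\qquad e^b(e^b-1)\,b_{yy}=-\frac{Q\,[2\beta^2+(1-2Q)\beta^3]}{1+\beta Q}.$$
Here $\frac12\le1-2Q\le1$. By (3), a small and a large value of $\alpha$ give functions $b^-\le b^+$ such that, in the interior and for every $\eta\ge0$,
$$b^-_s<\mu(b^-)\,b^-_{yy},\qquad b^+_s>\mu(b^++2\eta)\,b^+_{yy}.$$

*Approximation.* For $\eta\in(0,1)$, solve $v^\eta_s=\mu(v^\eta)v^\eta_{yy}$ with initial value $\eta+b^-(\eta,\cdot)$ and lateral value $\eta$. In terms of $p=G(v^\eta)$, the equation is $p_s=(-\Theta'(p)p_y)_y$. It is uniformly parabolic on the range of the data. It therefore has a solution that is continuous up to the boundary and smooth inside [12, Chapter V].

On the parabolic boundary,
$$b^-(s+\eta,y)<v^\eta(s,y)<b^+(s+\eta,y)+2\eta .$$
These inequalities persist. At a first contact with the lower barrier we would have $b^-_s\ge v^\eta_s=\mu(b^-)v^\eta_{yy}\ge\mu(b^-)b^-_{yy}$, which is impossible. The upper barrier is treated in the same way.

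So the equations are uniformly parabolic on each interior compact set, uniformly in $\eta$. Interior Hölder and Schauder estimates [12] give a subsequence converging locally smoothly, as $\eta\to0$, to a solution $v$ with
$$b^-\le v\le b^+ .\tag{4}$$

*The function $w$.* Set $w(s,y)=\int_0^sv(r,y)\,dr\ge0$. By (4) and dominated convergence, $w$ is continuous and has the required zero data. For $s_0>0$,
$$\partial_{yy}\int_{s_0}^sv\,dr=\int_{s_0}^s\frac{v_r}{\mu(v)}\,dr=G(v(s_0,\cdot))-G(v(s,\cdot)).$$
As $s_0\to0$, (4) gives $G(v(s_0,\cdot))\to0$ locally uniformly. Hence $w_{yy}=-G(v)<0$, the function $w$ is smooth inside, and $w_s=\Theta(-w_{yy})$. Since $a=2s\mu(v)$, (2) follows from (3) and (4).

*Uniqueness.* Let $\tilde w$ be another solution and let $\eta>0$. At a positive maximum of $w-\tilde w-\eta s$ on $[0,s_1]\times[0,1]$ we have $w_s\ge\tilde w_s+\eta$ and $w_{yy}\le\tilde w_{yy}$. This contradicts the equation. So $w\le\tilde w$, and equality follows by symmetry. ∎

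**Lemma 5.** Almost surely $X^\lambda_1$ is a vertex. If $\lambda>0$, then $X^\lambda$ stays in $\Delta$ until it first reaches a vertex. If $\lambda=\infty$, this happens at time $1$.

*Proof.* For $\lambda=0$, Itô's formula gives $\mathbb EQ(X_t)=(1-t)Q(x)$, and $Q$ vanishes only at the vertices.

For $0<\lambda<\infty$, the process $v((1-t)/\lambda,X_t)$ is a nonnegative local martingale until $X$ leaves $(0,1)$. Its paths are therefore bounded. By (4),
$$\sup_{t<1}\frac{Q(X_t)}{\sqrt{1-t}}<\infty\quad\text{a.s.}\tag{5}$$

For $\lambda=\infty$, the process $g(X_t)+d\log(1-t)$ is a local martingale, bounded below on $[0,t_0]$ for each $t_0<1$. Its paths are bounded there, so $X$ does not reach $\partial\Delta$ before time $1$. The cited result of [4] completes the proof. ∎

## 3. One-step estimates

Fix a sequence as in Theorem 2, and drop the subscript $\lambda$. For a symmetric matrix $M$, write $M[z]=z^\top Mz$, and let $|M|$ be its Frobenius norm.

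For a *displacement* $z\in\mathbb R^d$ put $z_0=-z_1-\dots-z_d$ and $\|z\|^2=\sum_{i=0}^dz_i^2$. For $k\in\mathbb Z^d$ the integer $\|k\|^2$ is even. It equals $2$ exactly for the vectors $k^{ij}$, $i\ne j$, whose only nonzero coordinates are $k_i=1$ and $k_j=-1$.

Put $L=\log(T/N^2)$. Define a scale $\kappa$, a centring $R_m$, a weight $\omega$ on $N^{-1}\mathbb Z^d$, and a Hamiltonian $F$ as follows.

| regime | $\kappa$ | $R_m(y)$ | $\omega(z)$ | $F(M)$ |
|---|---|---|---|---|
| $\lambda=0$ | $N^2$ | $N^2LQ(y)$ | $e^{-L\Vert Nz\Vert^2/2}$ | $\sum_{i\ne j}e^{M[k^{ij}]/2}$ |
| $0<\lambda<\infty$ | $T$ | $0$ | $1$ | $\Theta(-M/\lambda)$ |
| $\lambda=\infty$ | $T$ | $\frac d2(m-1)\log\frac{2\pi N^2}T$ | $\big(\frac T{2\pi N^2}\big)^{d/2}$ | $-\frac12\log\det(-M)$ |

The domain of $F$ consists of all symmetric matrices if $\lambda=0$, and of the negative definite ones if $\lambda>0$. In this notation, Theorem 2(a) says
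$$\frac{V_T(x^N)-R_T(x^N)}{\kappa}\to u(1,x).$$

Since $Q=\frac12(1-\sum_{i=0}^dy_i^2)$, every mean-zero law $q$ satisfies
$$q(\log\omega)=q(R_m(y+\cdot))-R_{m+1}(y).\tag{6}$$

Let $F'$ denote the gradient of $F$. In all three regimes $u$ is smooth on $(0,\infty)\times\Delta$, and
$$\partial_\tau u=F(\nabla^2u),\qquad A(1-\tau,y)=2F'(\nabla^2u(\tau,y)).\tag{7}$$
For $\lambda>0$ this follows directly from the equations for $w$ and $g$. For $\lambda=0$ it follows from
$$\partial_\tau u=\frac Q\tau,\qquad \tfrac12\nabla^2u[k^{ij}]=\log\frac{y_iy_j}{2\tau}.$$

Let $\bar y$ be the barycentre of $\Delta$, and put $y^\theta=\bar y+\theta(y-\bar y)$. The function
$$u^{\theta,\sigma}(\tau,y)=\theta^{-2}u(\theta^2\tau+\sigma,y^\theta)$$
solves the same equation as $u$ wherever it is defined.

**Lemma 6.** Fix $C\ge0$, $r>0$ and $c\in\mathbb R$, with $c>0$ if $\lambda>0$. Uniformly for $M$ in compact subsets of the domain of $F$,
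$$\frac T\kappa\log\sum_z\omega(z)\exp\Big(\kappa\min\big\{\tfrac12M[z]+C|z|^3,\,-c|z|^2\big\}\Big)\le F(M)+o(1).\tag{8}$$
If $\lambda>0$, then also
$$\log\sum_{|z|\le r}\omega(z)\exp\Big(T\big(\tfrac12M[z]-C|z|^3\big)\Big)\ge F(M)-o(1).\tag{9}$$
Both sums run over $N^{-1}\mathbb Z^d$.

*Proof.* It suffices to consider convergent sequences of matrices. We denote the limit by $M$.

Let $\lambda=\infty$. Put $\xi=\sqrt Tz$, which ranges over a lattice of mesh $h=\sqrt T/N\to0$. Then $\omega=(2\pi)^{-d/2}h^d$, and the cubic term is $C|\xi|^3/\sqrt T$. View the sums as integrals of step functions, and note that
$$(2\pi)^{-d/2}\int e^{M[\xi]/2}\,d\xi=e^{F(M)}.$$
Fatou's lemma gives (9). The bound $e^{-c|\xi|^2}$ and dominated convergence give (8).

Let $0<\lambda<\infty$, and put $z=k/N$. For each $k$, the quadratic term tends to $Mk^2/(2\lambda)$ and the cubic term tends to $0$. The same two convergence theorems apply.

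Let $\lambda=0$, and put $z=k/N$. The term $k=0$ equals $1$. The terms $k^{ij}$ contribute at most $e^{-L}(F(M)+o(1))$. The remaining terms contribute at most
$$\sum_{\|k\|^2\ge4}e^{-L\|k\|^2/2-c|k|^2}=O(e^{-2L}).$$
Now use $\log(1+s)\le s$ and $e^{-L}=\kappa/T\to0$. ∎

## 4. The upper bound, with stability

Let $U=\bar\Delta$ if $\lambda=0$, and $U=\Delta$ otherwise. For a game $X$ put
$$t_n=n/T,\qquad Z_n=X_{n+1}-X_n,\qquad \Gamma_n=\mathbb E[Z_nZ_n^\top\mid X_0,\dots,X_n].$$
For compact $K\subset[0,1)\times U$ define
$$\mathcal E(K)=\mathbb E\sum_{n<T}\mathbf 1_K(t_n,X_n)\Big(\tfrac12\big|\Gamma_n-T^{-1}A(t_n,X_n)\big|+|Z_n|^3\Big).$$

**Proposition 7.** For each such $K$ there are $\delta_0,C_K>0$ with the following property. For every sequence of games of length $T$ from $x^N$ and every $\delta\in[0,\delta_0]$,
$$\limsup\Big\{\frac{H(X)-R_T(x^N)}\kappa+\delta\,\mathcal E(K)\Big\}\le u(1,x)+C_K\delta^2 .$$

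*Proof.* Fix a small $\varepsilon>0$. Terms $o(1)$ vanish along the sequence for fixed $\varepsilon$, uniformly in the step and the history. Terms $\eta(\varepsilon)$ vanish as $\varepsilon\to0$.

**Step 1: the potential.** Let $\theta=1-\varepsilon$. Take $\sigma=\varepsilon$ if $\lambda<\infty$, and take $\sigma=\varepsilon/(1+\max_{y\in\bar\Delta}|g(y^\theta)|)$ if $\lambda=\infty$. Put
$$\phi=u^{\theta,\sigma},\qquad \Phi_m(y)=R_m(y)+\kappa\,\phi(m/T,y).$$
The function $\phi$ is smooth near $[0,1]\times\bar\Delta$. If $\lambda>0$, it is uniformly concave in $y$ there.

We claim that
$$\min_{\bar\Delta}\Phi_1/\kappa\ge-\eta(\varepsilon)-o(1).\tag{10}$$
For $0<\lambda<\infty$ this holds because $u\ge0$. For $\lambda=\infty$ it follows from $R_1=0$ and the choice of $\sigma$. For $\lambda=0$ we have $L\to\infty$, so the left side converges to the minimum of $\phi(0,\cdot)$ over the vertices. That minimum is $O(\varepsilon\log(1/\varepsilon))$.

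**Step 2: a perturbed hedge.** Let $n\le T-2$ and $m=T-1-n$, and condition on $X_0,\dots,X_n$. Write $y=X_n$, and let $q$ be the conditional law of $Z_n$. Put
$$M=\nabla^2\phi(m/T,y),\qquad \delta_n=\delta\,\mathbf 1_K(t_n,y).$$
If $(t_n,y)\notin K$, set $B=0$ and read all terms containing $A$ as zero. Otherwise write $A=A(t_n,y)$, and choose a symmetric matrix $B$ with
$$|B|\le\delta,\qquad \operatorname{tr}\big(B(\Gamma_n-A/T)\big)=\delta\,|\Gamma_n-A/T| .$$
For $y+z\in\bar\Delta$ define
$$f(z)=\phi(m/T,y+z)-\phi(m/T,y)-\nabla\phi(m/T,y)\cdot z+\tfrac12B[z]+\delta_n|z|^3.$$

We check two facts, with $\delta_0$ and $C_K$ independent of $\varepsilon$.

(i) The matrices $M+B$ stay in a compact subset of the domain of $F$, and
$$f(z)\le\min\big\{\tfrac12(M+B)[z]+C|z|^3,\,-c|z|^2\big\},$$
with $c>0$ if $\lambda>0$. The compact set, $C$ and $c$ may depend on $\varepsilon$.

(ii) $F(M+B)\le F(M)+\frac12\operatorname{tr}(AB)+C_K\delta^2+\eta(\varepsilon)+o(1)$.

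The first bound in (i) is Taylor's formula. Off $K$, the remaining assertions follow at once from Step 1. On $K$, (7) and the continuity of $A$ on $\{t<1\}\times U$ give
$$|2F'(M)-A|\le\eta(\varepsilon)+o(1).\tag{11}$$

Suppose $\lambda=0$, and take $\delta_0=1$. Fact (i) is clear, since $c$ may be negative. The explicit form of $F$ gives
$$F(M+B)\le F(M)+\operatorname{tr}(F'(M)B)+C_dF(M)|B|^2 .$$
Here $F(M)=Q(y^\theta)/(\theta^2m/T+\sigma)$ is bounded on $K$, uniformly in small $\varepsilon$ and large $T$. With (11), this gives (ii).

Suppose $\lambda>0$. There are $c_1,r\in(0,1)$, depending only on $K$, such that for small $\varepsilon$ and large $T$ we have $|M|\le1/c_1$, and $\nabla^2\phi(m/T,\cdot)\le-c_1I$ on the ball of radius $2r$ about $y$. Since $\phi$ is concave on all of $\bar\Delta$ and $|z|\le\sqrt2$,
$$f(z)\le\int_0^r(1-s)\,\nabla^2\phi(m/T,y+sz)[z]\,ds+2\delta|z|^2\le\big(-\tfrac12c_1r+2\delta\big)|z|^2 .$$
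Take $\delta_0=c_1r/8$. Then (i) holds. Moreover $M$ and $M+B$ lie in a compact convex set of negative definite matrices that depends only on $K$. Taylor's formula for $F$ and (11) give (ii).

**Step 3: summation.** Gibbs' inequality states that $H(q)+q(h)\le\log\sum e^h$ for any function $h$. Together with (i) and (8), it gives
$$H(q)+q(\log\omega+\kappa f)\le\frac\kappa T\big(F(M+B)+o(1)\big).$$
The gradient term in $f$ has $q$-mean zero. Also
$$F(M)=\partial_\tau\phi(m/T,y)=T\big[\phi((m+1)/T,y)-\phi(m/T,y)\big]+o(1).$$
Using (6) and (ii), we obtain
$$\begin{aligned}H(q)+q(\Phi_m(y+\cdot))&+\kappa\delta_n\Big(\tfrac12|\Gamma_n-A/T|+q(|z|^3)\Big)\\&\le\Phi_{m+1}(y)+\frac\kappa T\big(C_K\delta^2+\eta(\varepsilon)+o(1)\big).\end{aligned}$$

Take expectations and sum over $n\le T-2$. The last step has conditional entropy at most $\log(d+1)$, and for large $T$ it does not contribute to $\mathcal E(K)$. The chain rule and (10) yield
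$$\frac{H(X)-R_T(x^N)}\kappa+\delta\,\mathcal E(K)\le\phi(1,x^N)+C_K\delta^2+\eta(\varepsilon)+o(1).$$
Pass to the limit along the sequence, and then let $\varepsilon\to0$. ∎

The case $\delta=0$ is the upper bound in Theorem 2(a).

## 5. The lower bound

### 5.1 The case $\lambda>0$

We use a comparison argument of the kind that is standard for monotone schemes [13].

**Lemma 8.** Let $J\subset\Delta$ be compact and let $r>0$. Let $J'$ be the set of points of $J$ whose closed $r$-ball is not contained in $J$. Let $\phi$ be smooth near $[0,1]\times J$, with $\nabla^2\phi<0$ and $\partial_\tau\phi=F(\nabla^2\phi)$. Put $\Phi_m=R_m+T\phi(m/T,\cdot)$.

Suppose that, for large $T$, the inequality $V_m\ge\Phi_m-\eta T$ holds on $J\cap\Delta_N$ for $m=1$, and on $J'\cap\Delta_N$ for all $m\le T$. Then $V_T\ge\Phi_T-\eta T-o(T)$ on $J\cap\Delta_N$.

*Proof.* Let $y$ be a grid point of $J\setminus J'$. Put $M=\nabla^2\phi(m/T,y)$ and $f(z)=\frac12M[z]-C|z|^3$, where $C$ bounds the Taylor remainder of $\phi$.

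Let $q(z)$ be proportional to $e^{Tf(z)}$ on the lattice points with $|z|\le r$. This law is symmetric, so it has mean zero. It gives equality in Gibbs' inequality, because $\omega$ is constant. By (6) and (9),
$$H(q)+q(\Phi_m(y+\cdot))\ge R_{m+1}+T\phi(m/T,y)+F(M)-o(1)=\Phi_{m+1}(y)-o(1),$$
uniformly in $m$ and $y$. By (1) and induction, $V_m\ge\Phi_m-\eta T-m\cdot o(1)$ on $J\cap\Delta_N$. ∎

**The case $0<\lambda<\infty$.** Take $\phi=u^{1,\varepsilon}$, $J=[\varepsilon,1-\varepsilon]$ and $r=\varepsilon$. We have $V_m\ge0$, and $u$ is continuous with zero initial and lateral values. So Lemma 8 applies with $\eta=\eta(\varepsilon)$. Letting $\varepsilon\to0$ gives the lower bound.

**The case $\lambda=\infty$.** We first prove a crude estimate. With $\Lambda(y)=\sum_{i=0}^d\log y_i$, there is a constant $C_0=C_0(d)$ such that
$$V_m(y)\ge R_m+(m-1)\big(d\Lambda(y)-C_0\big),\qquad 1\le m\le T,\quad y\in\Delta\cap\Delta_N.\tag{12}$$
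This is clear for $m=1$.

For the induction step put $\beta=N\min_iy_i/(2d\sqrt T)$, and let $Nz$ be uniform on $\{-\lfloor\beta\rfloor,\dots,\lfloor\beta\rfloor\}^d$. Since $2\lfloor\beta\rfloor+1\ge\beta$, the entropy of this step is at least
$$d\log\beta\ge R_{m+1}-R_m+d\Lambda(y)-C_1(d).$$
Also $|z_i|\le y_i/(2\sqrt T)$ for $0\le i\le d$. The inequality $\log(1+s)\ge s-s^2$, valid for $|s|\le\frac12$, gives
$$\mathbb E\Lambda(y+z)\ge\Lambda(y)-\frac{d+1}{4T}.$$
So (1) proves (12) with $C_0=C_1+d(d+1)$.

Now take $\theta=1+\varepsilon$ and $\phi=u^{\theta,\varepsilon}$. This function is defined on the smaller simplex $\Delta'=\{y:y^\theta\in\Delta\}$, which contains $x$ for small $\varepsilon$. By (12), $V_m\ge R_m-C_\varepsilon T$ on $\Delta'\cap\Delta_N$.

Let $J=\{y\in\Delta':\operatorname{dist}(y,\partial\Delta')\ge r\}$. The function $\phi$ tends to $-\infty$ at $\partial\Delta'$, uniformly in $\tau\in[0,1]$. So for small $r$ we have $\phi\le-C_\varepsilon$ on $J'$, and $x$ is interior to $J$.

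Since $g$ is bounded below, $\phi(0,\cdot)\le\eta(\varepsilon)$, while $V_1\ge0=R_1$. Thus Lemma 8 applies. Letting $\varepsilon\to0$ gives the lower bound.

### 5.2 The case $\lambda=0$

We use a Moran chain. Let $Y_m$ be its position when $m$ steps remain, with $Y_T=x^N$. For $m>N^2$, move from $y$ to $y+k^{ij}/N$ with probability
$$p_{ij}=\frac{N^2y_iy_j}{2m}\qquad(i\ne j),$$
and otherwise stay. The total jump probability is $p=N^2Q(y)/m\le\frac12$. When $N^2$ steps remain, complete the game in any admissible way.

One step multiplies the expectation of $Q$ by $1-1/m$. Hence $\mathbb EQ(Y_m)=Q(x^N)m/T$, and at every step
$$\mathbb Ep=N^2Q(x^N)/T.\tag{13}$$

Since $-\log(1-p)\ge p$, the conditional entropy $H_m$ of the step satisfies
$$H_m\ge-\sum_{i\ne j}p_{ij}\log(y_iy_j)+p\log\frac{2m}{N^2}+p-p^2.$$

Let $h(s)=s^2\log s$, so that $h''(s)=2\log s+3$. For $s\ge1/N$,
$$\begin{aligned}N^2\big[h(s+\tfrac1N)+h(s-\tfrac1N)-2h(s)\big]&=2\log s+3+2\int_0^1(1-r)\log\Big(1-\frac{r^2}{N^2s^2}\Big)dr\\&\ge2\log s+3-\frac{C}{(Ns)^2}.\end{aligned}$$
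The last step uses $\log(1-\alpha r^2)\ge\alpha\log(1-r^2)$ for $\alpha\in[0,1]$.

Coordinate $i$ moves up with probability $p_i=\sum_{j\ne i}p_{ij}$, and down with the same probability. Moreover
$$\sum_{i:\,y_i>0}\frac{p_i}{(Ny_i)^2}\le C\min(p,N/m).$$
Combining these estimates, and using $p^2\le pN^2/m$, we get
$$H_m+N^2\,\mathbb E[S(Y_{m-1})-S(Y_m)\mid Y_m]\ge p\Big(4+\log\frac{2m}{N^2}\Big)-\frac{pN^2}m-C\min\Big(p,\frac Nm\Big).$$

Take expectations and sum over $N^2<m\le T$. By (13), the two error terms total at most
$$N^2Le^{-L}+C\sum_{m\le T}\min\Big(\frac{N^2}T,\frac Nm\Big)=N^2Le^{-L}+O(N\log N)=o(N^2).$$
Comparison with an integral gives
$$\sum_{N^2<m\le T}\Big(4+\log\frac{2m}{N^2}\Big)\ge T(3+\log2+L)-N^2(3+\log2).$$
Since $S\le0$, we conclude that
$$V_T(x^N)\ge N^2S(x^N)+N^2Q(x^N)(3+\log2+L)-o(N^2).$$
This completes the proof of Theorem 2(a). ∎

## 6. Convergence of the processes

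Take games as in Theorem 2(b). Part (a) and Proposition 7 give $\limsup\mathcal E(K)\le C_K\delta$ for all small $\delta>0$. Therefore
$$\mathcal E(K)\to0\qquad\text{for every compact }K\subset[0,1)\times U.\tag{14}$$

We use the standard diffusion approximation theorem in the following form (cf. [10, Theorem 7.4.1]).

> Let $E$ be $\mathbb R^d$ or $\bar\Delta$, and let $\tilde A$ be bounded and continuous on $[0,t_0]\times E$. Suppose the martingale problem for $\frac12\operatorname{tr}(\tilde A\nabla^2)$, started at $x$, has a unique $E$-valued solution $\tilde X$. If $E$-valued martingales started at $x^N$ satisfy
> $$\mathbb E\sum_{n\le t_0T}\Big(\big|\Gamma_n-T^{-1}\tilde A(t_n,X_n)\big|+|Z_n|^3\Big)\to0,$$
> then their interpolations converge in law to $\tilde X$ in $C[0,t_0]$.

Indeed, the predictable brackets are asymptotically equi-Lipschitz, which gives tightness [11, Theorem VI.4.13]. The largest jump tends to zero. Taylor's formula then shows that every limit solves the martingale problem.

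Fix $\varepsilon\in(0,\frac12)$. By Lemma 5 there are $t_0<1$ and a compact $J\subset U$ such that the following event $\mathcal G$ has probability at least $1-\varepsilon$:

> For some $t_*<t_0$, the path $X^\lambda$ stays in the interior of $J$ relative to $U$ on $[0,t_*]$, and one of the $d+1$ coordinates of $X^\lambda_{t_*}$ exceeds $1-\varepsilon^2$.

If $\lambda=0$, take $J=E=\bar\Delta$ and $\tilde A=A$. By (14), the games converge to $X^0$ on $[0,t_0]$.

If $\lambda>0$, extend $A$ from $[0,t_0]\times J$ to a bounded, Lipschitz, uniformly elliptic $\tilde A$ on $[0,t_0]\times\mathbb R^d$. Modify each game after its first exit from $J$, continuing it with conditionally Gaussian steps of mean zero and covariance $\tilde A/T$. By (14), the modified games converge on $[0,t_0]$ to a diffusion $\tilde X$. This diffusion agrees with $X^\lambda$ until it leaves $J$.

In either case, Skorokhod's theorem lets us realize this convergence almost surely. We attach the original games and $X^\lambda$ using their conditional laws. On $\mathcal G$, the approximating paths eventually stay in $J$ up to time $t_*+1/T$. So on $\mathcal G$ the original interpolated games converge to $X^\lambda$ uniformly on $[0,t_*]$.

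It remains to control the times after $t_*$. By the maximal inequality, a $[0,1]$-valued martingale exceeds $1-\varepsilon^2$ and later falls below $1-\varepsilon$ with probability at most $\varepsilon$. Apply this to each coordinate of the game and of $X^\lambda$. On $\mathcal G$, outside these events and for large $T$, both paths stay within $\sqrt2\,\varepsilon$ of the same vertex after $t_*$.

Writing $\bar X$ for the interpolated game, we obtain
$$\limsup\ \mathbb P\Big(\sup_{t\le1}|\bar X_t-X^\lambda_t|>3\varepsilon\Big)\le(2d+3)\varepsilon .$$
Since $\varepsilon$ is arbitrary, the Prokhorov distance between the laws tends to zero. This proves Theorem 2(b). ∎

## 7. Proofs of Corollary 3 and Proposition 4

### Proof of Corollary 3

**Part 1.** The coefficient $A_\lambda$ is smooth and positive on $(0,1)^2$. Hence $X^\lambda_t$ has full support in $(0,1)$ for $0<t<1$, and the law of $X^\lambda$ determines $A_\lambda$ through its quadratic variation.

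We have $\tau A_0=Q$ and $\tau A_\infty\asymp Q^2$, so these two differ. By (2), $a(\tau/\lambda,y)$ differs from the second, as one sees by letting $y\to0$. It differs from the first, as one sees by letting $\tau\to0$ and then $y\to0$.

Suppose $A_\lambda=A_{\lambda'}$ with $0<\lambda<\lambda'<\infty$. Then $a(s,y)=a(s\lambda/\lambda',y)$ for $s<1/\lambda$. Iterating and using (2) gives $a(s,y)\le CQ(y)^2$. This contradicts (2) as $y\to0$.

So the laws are distinct. The convergence criterion follows from Theorem 2 and the compactness of $[0,\infty]$.

**Part 2.** The case $\lambda=\infty$ is in Lemma 5. The case $\lambda=0$ is the classical fact that the Wright–Fisher diffusion fixes in finite time.

Let $0<\lambda<\infty$, and let $\zeta$ be the hitting time of $\{0,1\}$. Fix $t<1$, and put $\tau=1-t$ and $t'=t+\tau/2$. By (2) there is $c_0=c_0(\lambda)>0$ such that
$$A_\lambda(r,y)\ge c_0\min(y,1-y)/\sqrt\tau\qquad\text{for }t\le r<1 .$$
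Let $\gamma(r)=2\sqrt\tau/(c_0(t'-r))$, so that $\gamma'=c_0\gamma^2/(2\sqrt\tau)$.

If $X_t\le\frac12$, Itô's formula shows that $\exp(-\gamma(r)X_r)$ is a bounded submartingale on $[t,t')$ until $X$ hits $\frac12$. The conditional probability of hitting $\frac12$ is at most $2X_t$. Let $r\uparrow t'$, and argue symmetrically if $X_t\ge\frac12$. With $\xi_t=\min(X_t,1-X_t)$, we get
$$\mathbb P(\zeta<1\mid\mathcal F_t)\ge\exp\Big(-\frac{4\xi_t}{c_0\sqrt{1-t}}\Big)-2\xi_t .$$
By (5), the right side almost surely has a positive lower limit as $t\uparrow1$. Lévy's zero–one law gives $\zeta<1$ almost surely.

**Part 3.** The variance rate $A^*=-1/e_{yy}$ of [3] is continuous inside $(0,1)^2$. The equation and the zero boundary values give
$$\frac12\int_{1/4}^{1/2}\log A^*(t,y)\,dt=e(\tfrac14,y)-e(\tfrac12,y)\to0\qquad(y\to0).$$
For every $\lambda$ we have $A_\lambda\le CQ$ on this time interval, so the corresponding integral tends to $-\infty$. Thus $A^*\ne A_\lambda$ for all $\lambda$. By Theorem 2, every subsequential limit is some $X^\lambda$. ∎

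### Proof of Proposition 4

We may assume that all $c_{ij}\ge0$. Sums run over $i<j$ unless indicated otherwise. Put $c^*_{ij}=X^iX^j/(1-t)$.

Itô's formula gives $\mathbb EQ(X_t)=\mathbb E\int_t^1\sum c_{ij}\,dr$. By Tonelli's theorem,
$$\mathcal I:=\mathbb E\int_0^1\sum c^*_{ij}\,dt=\mathbb E\int_0^1\sum c_{ij}\log\frac1{1-t}\,dt .$$
For $X^0$ we have $\mathcal I=Q(x)<\infty$. We also have $\mathcal I<\infty$ whenever $\mathfrak h(X)<\infty$, by Young's inequality
$$\tfrac c2\log\tfrac1{1-t}\le c\log c-c+(1-t)^{-1/2}.$$

Next apply Itô's formula to $\sum_i(X^i+\varepsilon)^2\log(X^i+\varepsilon)$, using $d\langle X^i\rangle=\sum_{j\ne i}c_{ij}\,dt$. Letting $\varepsilon\downarrow0$ by monotone convergence gives
$$\mathbb E\int_0^1\sum c_{ij}\log(X^iX^j)\,dt=-S(x)-3Q(x).$$

Whenever $\mathcal I<\infty$, these identities yield
$$2\mathfrak h(X)=\binom{d+1}2-S(x)-3Q(x)+\mathbb E\int_0^1\sum\Psi(c_{ij},c^*_{ij})\,dt .$$
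The last term is nonnegative. It vanishes exactly when $c_{ij}=c^*_{ij}$ almost everywhere, that is, when $X$ solves the martingale problem of $X^0$. ∎
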